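# Linear half-integral Erdős–Pósa bounds for non-null $S$–$T$ paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graph labelled by an arbitrary group either has $k$ non-null $S$–$T$ paths using each vertex at most twice, or has at most $2k-2$ vertices meeting all non-null $S$–$T$ paths. Chekan et al. proved such a statement for finite groups, with a non-explicit bound depending on the group. For subgroups of $\mathrm{PGL}_2$ over any field, and in particular for odd $S$–$T$ paths, we obtain the bound $k-1$. This is optimal for every odd $k$ and within one of optimal for every even $k$.

## 1. Introduction

Graphs are finite, undirected and loopless, and may have parallel edges. Each edge gives two opposite arcs $a$ and $a^{-1}$. For a group $\Gamma$, a *$\Gamma$-labelling* assigns to each arc an element $\lambda(a)\in\Gamma$, with $\lambda(a^{-1})=\lambda(a)^{-1}$. The value $\lambda(P)$ of a path $P$ is the product of the labels along it. The path is *non-null* if $\lambda(P)\ne1$, which does not depend on its direction. If $\Gamma=\mathbb Z/2\mathbb Z$ and every arc has the non-trivial label, the non-null paths are the odd paths.

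For $S,T\subseteq V(G)$, an *$S$–$T$ path* starts in $S$ and ends in $T$. The two sets may intersect, and may contain inner vertices of the path. A family of paths has *congestion 2* if every vertex lies on at most two of its members. As in [3, 10], families are multisets. We write

- $\nu_2(G)$ for the maximum size of a congestion-2 family of non-null $S$–$T$ paths;
- $\tau(G)$ for the minimum size of a vertex set meeting all non-null $S$–$T$ paths.

### Previous results

For $S=T$, Chudnovsky, Geelen, Gerards, Goddyn, Lohman and Seymour [5] proved that there are $k$ disjoint non-null paths or $\tau\le 2k-2$. For general $S$ and $T$, the number $\tau$ can be arbitrarily large even when there are no two disjoint odd $S$–$T$ paths [2, 3].

Chekan, Geniet, Hatzel, Pilipczuk, Sokołowski, Seweryn and Witkowski [3] proved that for every *finite* group $\Gamma$ there is a function $f_\Gamma$ such that $\nu_2<k$ implies $\tau\le f_\Gamma(k)$. Their proof gives no computable bound. They asked for explicit bounds, and asked whether the dependence on $\Gamma$ can be avoided.

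Kwon and Yoo [10] later proved a general half-integral theorem for *unoriented* labellings by finite abelian groups. It covers the present problem when $\Gamma=(\mathbb Z/2\mathbb Z)^n$. Their bound comes from a structure theorem based on walls. It is computable, and it grows with $|\Gamma|$.

Sharp results are known for edge variants: fractional packing of odd $s$–$t$ paths [12], and packing of odd trails [8]. For the vertex problem, to my knowledge, no group-independent bound was known, and no linear bound was known even for odd paths.

### New results

**Theorem 1.** *Let $\Gamma$ be any group, finite or infinite. For every $\Gamma$-labelled graph $G$ and all $S,T\subseteq V(G)$,*
$$\tau(G)\le 2\nu_2(G).$$
*Thus, for every $k\geq1$, there are $k$ non-null $S$–$T$ paths with congestion 2, or at most $2k-2$ vertices meet all non-null $S$–$T$ paths.*

This answers both questions from [3] mentioned above.

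Call a group *projective* if it embeds in $\mathrm{PGL}_2(K_0)$ for some field $K_0$. Examples are all cyclic and dihedral groups, $\mathbb Z^n$, $(\mathbb Z/q\mathbb Z)^n$ for prime $q$, finitely generated free groups, $A_4$, $S_4$ and $A_5$.

**Theorem 2.** *If $\Gamma$ is projective, then for every $\Gamma$-labelled graph $G$ and all $S,T\subseteq V(G)$,*
$$\tau(G)\le \nu_2(G).$$
*More precisely, for every $k\ge1$, at least one of the following exists:*

- *$k$ non-null $S$–$T$ paths with congestion 2, with distinct first vertices and distinct last vertices;*
- *a set of at most $k-1$ vertices meeting all non-null $S$–$T$ paths.*

*In particular, this holds for odd $S$–$T$ paths in any graph.*

**Proposition 3.** *For every non-trivial group $\Gamma$ and every $k\ge1$, some $\Gamma$-labelled instance has $\nu_2<k$ and $\tau\ge2\lfloor (k-1)/2\rfloor$. The same holds for odd paths.*

So for odd paths, and for every non-trivial projective group, the best possible function in the theorem of [3] is exactly $k-1$ when $k$ is odd. It is $k-2$ or $k-1$ when $k$ is even.

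### Methods and credit

The proofs of the two theorems are independent.

Theorem 1 combines the tripod observation of [3] with matroid intersection, a tool also used for directed tripods in [1]. The matroid of Lemma 5 is essentially known; see [4, 5], and [11, Chapter 73] for Mader's paths. We include a proof by the usual rerouting argument.

For Theorem 2 we construct a matrix whose rank lies between $\tau$ and $\nu_2$. Two-dimensional projective representations were used for packing non-null paths by Yamaguchi [13]. Our operator is a generic version of Kenyon's $\mathrm{SL}_2$ bundle Laplacian [9]. The use of a non-principal submatrix of a skew-symmetric matrix is inspired by the path-matchings of Cunningham and Geelen [6]. The induction is modelled on the proof of the Tutte–Berge formula through Gallai's lemma.

## 2. Preliminaries

For $U\subseteq V(G)$, let $\nu(U)$ be the maximum number of vertex-disjoint non-null paths with both ends in $U$. Besides Menger's theorem, we use two known results.

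**Theorem A** ([5]). *For every group $\Gamma$, every $\Gamma$-labelled graph $G$ and every $U\subseteq V(G)$, some set of at most $2\nu(U)$ vertices meets all non-null paths with both ends in $U$.*

**Theorem B** (Edmonds [7]). *For two matroids on a finite set $R$, with rank functions $r_1$ and $r_2$, there are a common independent set $I$ and a set $U\subseteq R$ with $|I|=r_1(U)+r_2(R\setminus U)$.*

We write $uPv$ for the subpath of $P$ from $u$ to $v$.

**Lemma 4** (tripods, [3]). *Let $P$ be a non-null path with ends $a_1,a_2$. Let $Q$ be a path from a vertex $x$ of $P$ to a vertex $b$, meeting $P$ only in $x$. Then $a_1PxQb$ or $a_2PxQb$ is non-null.*

*Proof.* Since $\lambda(a_1Px)\lambda(a_2Px)^{-1}\neq1$, the two paths have different values. ∎

## 3. Arbitrary groups

Let $R$ be a set of degree-one vertices of a group-labelled graph. A *packing* is a set of vertex-disjoint non-null paths with both ends in $R$. A subset of $R$ is *feasible* if it is the set of all ends of the paths in some packing.

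**Lemma 5.** *The subsets of feasible sets are the independent sets of a matroid on $R$.*

*Proof.* We first prove an exchange property.

$(\ast)$ *If $E,E'$ are feasible, $E$ has maximum size, and $u\in E'\setminus E$, then $E+u-w$ is feasible for some $w\in E\setminus E'$.*

Suppose not, and fix a packing $\mathcal P'$ with end set $E'$. Consider pairs $(\mathcal Q,b)$ in which $b\in E+u$ and $\mathcal Q$ is a packing with end set $E+u-b$. There is such a pair with $b=u$. By our supposition, every such pair has $b\in E'$. Choose a pair for which $\mathcal Q$ has as few edges outside $\mathcal P'$ as possible.

Let $P'\in\mathcal P'$ be the path with end $b$, and let $b'$ be its other end. Since $\mathcal Q$ is a maximum packing, $P'$ meets some path of $\mathcal Q$. Starting from $b$, let $x$ be the first vertex of $P'$ that lies on a path $Q\in\mathcal Q$. Name the ends $a_1,a_2$ of $Q$ as follows.

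- If $b'$ is an end of $Q$ and $b'Qx=b'P'x$, put $a_1=b'$. Then $a_1QxP'b$ is the non-null path $P'$.
- Otherwise, use Lemma 4 to choose $a_1$ so that $a_1QxP'b$ is non-null.

Replacing $Q$ by $a_1QxP'b$ gives a packing with end set $E+u-a_2$, and hence another pair. All added edges belong to $\mathcal P'$. By minimality, so do all edges of the removed part $a_2Qx$. This part contains $x$, so it is a subpath of $P'$.

As $a_2$ has degree one, it is an end of $P'$. It is not $b$, because $b$ is not an end in $\mathcal Q$. Hence $a_2=b'$ and $b'Qx=b'P'x$. But in this case we chose $a_1=b'$, a contradiction. This proves $(\ast)$.

By $(\ast)$, the complements of the maximum feasible sets satisfy the base exchange axiom. By matroid duality, the maximum feasible sets are the bases of a matroid. Finally, given a feasible set $E'$, choose a base $E$ maximising $|E\cap E'|$. Then $(\ast)$ shows that $E'\subseteq E$. ∎

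**Proof of Theorem 1.** Attach a new leaf to each vertex of $S$, and another new leaf to each vertex of $T$, by edges labelled with the identity. Replace $S$ and $T$ by the corresponding sets of leaves. This does not increase $\nu_2$. It does not decrease $\tau$, since a leaf in a hitting set can be replaced by its neighbour. So we may assume that $S$ and $T$ are disjoint, and that $R=S\cup T$ consists of pairwise non-adjacent vertices of degree one.

*Two matroids.* Let $N_1$ be the matroid of Lemma 5, with rank function $r_1$. The ends of disjoint non-null paths form an independent set, so
$$2\nu(U)\le r_1(U)\qquad\text{for all }U\subseteq R. \tag{1}$$

Now label $G$ by $\mathbb Z/2\mathbb Z$, giving the non-trivial label exactly to the edges incident with $S$. The packings for this labelling are the sets of disjoint $S$–$T$ paths. Let $N_2$ be the resulting matroid, with rank function $r_2$.

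Every base of $N_2$ has half its elements in $S$ and half in $T$. Hence $r_2(S)+r_2(T)=r_2(R)$, so $N_2$ is the direct sum of its restrictions to $S$ and $T$.

Let $W\subseteq R$. There are at most $r_2(W\cap S)$ disjoint paths from $W\cap S$ to $T$, and at most $r_2(W\cap T)$ disjoint paths from $S$ to $W\cap T$. These two ranks sum to $r_2(W)$. Applying Menger's theorem twice gives:
$$\text{some set of at most } r_2(W)\text{ vertices meets all $S$–$T$ paths with an end in }W. \tag{2}$$

Take $I$ and $U$ from Theorem B.

*The hitting set.* A non-null $S$–$T$ path has both ends in $U$, or has an end in $R\setminus U$. By Theorem A, (1) and (2),
$$\tau(G)\le r_1(U)+r_2(R\setminus U)=|I|.$$

*The paths.* Since $I$ is independent in $N_1$, there is a packing $\mathcal P$ for the original labelling whose ends include $I$. Since $I$ is independent in $N_2$, there is a set $\mathcal Q$ of disjoint $S$–$T$ paths whose ends include $I$.

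Form a bipartite multigraph with sides $\mathcal P$ and $\mathcal Q$. For each $v\in I$, add an edge joining the path of $\mathcal P$ and the path of $\mathcal Q$ that end at $v$. This multigraph has maximum degree at most two, so its components are paths and even cycles. It therefore has a matching with at least $|I|/2$ edges.

For each matched pair $(P,Q)$, the union $P\cup Q$ contains a non-null $S$–$T$ path:

- If $P$ joins $S$ to $T$, take $P$.
- If both ends of $P$ are in $S$, follow $Q$ from its end in $T$ until it first meets $P$, and apply Lemma 4. The paths do meet, since they share an end.
- If both ends of $P$ are in $T$, argue symmetrically.

Every vertex lies on at most one path of $\mathcal P$ and at most one path of $\mathcal Q$. So the chosen paths have congestion 2, and $\nu_2(G)\ge |I|/2\ge\tau(G)/2$. ∎

## 4. Projective groups

### 4.1. The matrix

Let $\Gamma\le\mathrm{PGL}_2(K_0)$. Let $K$ be an algebraic closure of $K_0(\xi)$, where $\xi$ is an indeterminate. For column vectors $q,q'$ of length two, put $\omega(q,q')=\det(q\ \ q')$. Let $p=(\xi,1)^{\mathsf T}$. For a matrix with entries in $K_0$,
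$$\omega\left(p,\begin{pmatrix}a&b\\c&d\end{pmatrix}p\right)=c\xi^2+(d-a)\xi-b,$$
and this vanishes exactly when the matrix is scalar.

For one arc $a$ of each edge, choose a matrix representing $\lambda(a)$ and rescale it to a matrix $\rho_a\in\mathrm{SL}_2(K)$. Put $\rho_{a^{-1}}=\rho_a^{-1}$. For a walk $W$, let $\rho_W$ be the product of these matrices along $W$. Then, for every path $P$,
$$P\text{ is non-null}\iff \omega(p,\rho_Pp)\ne0. \tag{3}$$

Take independent indeterminates $x_e$ for the edges and $y_v$ for the vertices, and let $F=K(x,y)$. Write $x_a=x_e$ for both arcs $a$ of an edge $e$. Consider vectors $\alpha=(\alpha_v)_{v\in V(G)}$ with $\alpha_v\in F^2$. Define linear operators $A$ and $L$, and a bilinear form, by
$$(A\alpha)_v=\sum_{a\colon v\to u}x_a\rho_a\alpha_u,\qquad
(L\alpha)_v=y_v\alpha_v-(A\alpha)_v,\qquad
\langle\alpha,\beta\rangle=\sum_v\omega(\alpha_v,\beta_v).$$
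The first sum runs over all arcs leaving $v$.

The operator $L$ is invertible, since its determinant contains the term $\prod_v y_v^2$. As $\det\rho_a=1$, we have $\omega(q,\rho_aq')=\omega(\rho_{a^{-1}}q,q')$. Consequently,
$$\langle L\alpha,\beta\rangle=\langle\alpha,L\beta\rangle. \tag{4}$$

Let $p_v$ be the vector equal to $p$ at $v$ and to zero elsewhere. Define
$$m_{uv}=\langle p_u,L^{-1}p_v\rangle,\qquad M(X,Y)=(m_{uv})_{u\in X,\,v\in Y},\qquad r(G)=\operatorname{rank}M(S,T).$$
By (4), $m_{vu}=-m_{uv}$. For an induced subgraph we keep the same $\rho_a$, $x_e$ and $y_v$, and restrict $S$ and $T$ to its vertex set.

We will prove that $\tau(G)\le r(G)\le\nu_2(G)$.

### 4.2. From rank to paths

Put $z_v=1/y_v$, and let $Z$ be the operator multiplying each $\alpha_v$ by $z_v$. Then
$$L^{-1}=(\mathrm{Id}-ZA)^{-1}Z=\sum_{n\ge0}(ZA)^nZ .$$
We may therefore regard the entries of $L^{-1}$ as formal power series in $K[x][[z]]$. Its $2\times2$ block in position $(u,v)$ is
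$$\sum_{W}x^Wz^W\rho_W, \tag{5}$$
summed over all walks $W$ from $u$ to $v$. Here $x^W$ and $z^W$ are the products of the variables of the edges and vertices of $W$, with multiplicity.

Setting $z_v=0$ removes exactly the walks through $v$. Specialisation cannot increase rank, so
$$r(G-v)\le r(G). \tag{6}$$

The next lemma shows that only non-null *paths* contribute to $m_{uv}$, although (5) is a sum over walks.

**Lemma 6.** *For all vertices $u,v$,*
$$m_{uv}=\sum_P\omega(p,\rho_Pp)\,x^Pz^P\,h_P ,$$
*where $P$ ranges over the non-null $u$–$v$ paths, and each $h_P$ is a power series in $z$ with constant term $1$.*

*Proof.* Let $H$ be a subgraph and $w\in V(H)$. Consider the sum of $x^Cz^C\rho_C$ over all closed walks $C$ at $w$ in $H$.

Reversing $C$ preserves $x^Cz^C$ and inverts $\rho_C$. By the Cayley–Hamilton theorem, $\rho_C+\rho_C^{-1}=\operatorname{tr}(\rho_C)\,\mathrm{Id}$. A walk equal to its own reverse has the form $a_1\cdots a_ja_j^{-1}\cdots a_1^{-1}$, and so has $\rho_C=\mathrm{Id}$. Hence the sum is a scalar matrix. It equals $z_wh\,\mathrm{Id}$, where $h$ has constant term $1$, coming from the trivial walk.

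Every walk from $u$ to $v$ decomposes uniquely as
$$C_0\,a_1\,C_1\cdots a_\ell\, C_\ell ,$$
where $P=(v_0,a_1,v_1,\dots,a_\ell,v_\ell)$ is a $u$–$v$ path and $C_i$ is a closed walk at $v_i$ in $G-\{v_0,\dots,v_{i-1}\}$. To obtain the decomposition, cut the walk at its last visit to $u$ and repeat on the remainder.

Fix $P$ and sum over $C_0,\dots,C_\ell$. By the calculation for closed walks, the contribution to (5) is $x^Pz^Ph_P\rho_P$, with $h_P$ a scalar series of constant term $1$. The lemma now follows from (3). ∎

**Lemma 7.** *If $1\le k\le r(G)$, there are $k$ non-null $S$–$T$ paths with congestion 2, with distinct first vertices and distinct last vertices.*

*Proof.* Choose $S'\subseteq S$ and $T'\subseteq T$ of size $k$ with $D=\det M(S',T')\ne0$. Let $B$ be the matrix whose rows are the functionals $\langle p_s,\cdot\rangle$ for $s\in S'$. Let $C$ be the matrix whose columns are the vectors $p_t$ for $t\in T'$. The Schur complement formula gives
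$$\det\begin{pmatrix}\mathrm{Id}-ZA& ZC\\ B&0\end{pmatrix}=(-1)^k\det(\mathrm{Id}-ZA)\cdot D .$$

On the left, each $z_v$ occurs in only two rows, with degree at most one in each entry. So the left side is a polynomial of degree at most two in each $z_v$.

On the right, $\det(\mathrm{Id}-ZA)$ has constant term $1$. Hence the non-zero homogeneous part of $D$ of lowest degree in $z$ equals that of the left side, up to sign. In particular, $D$ contains a monomial $\mu$ in the variables $z$ whose exponents are all at most two.

Expanding the determinant $D$, we see that $\mu$ occurs in $\prod_{s\in S'}m_{s,\pi(s)}$ for some bijection $\pi\colon S'\to T'$. Thus $\mu=\prod_s\mu_s$, where $\mu_s$ occurs in $m_{s,\pi(s)}$. By Lemma 6, $\mu_s$ is divisible by $z^{P_s}$ for some non-null $s$–$\pi(s)$ path $P_s$.

Therefore $\prod_sz^{P_s}$ divides $\mu$, and every vertex lies on at most two of the paths $P_s$. ∎

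From now on let $R=S\cup T$.

**Lemma 8.** $\tau(G)\le\operatorname{rank}M(R,R)$.

*Proof.* Take $\nu(R)$ disjoint non-null paths with ends in $R$, and let $E$ be their set of ends. Set $x_e=0$ for every edge outside these paths.

Apply Lemma 6 to the remaining graph. The matrix $M(E,E)$ becomes block diagonal, with one $2\times2$ block for each path. Each block has zero diagonal and non-zero off-diagonal entries. Hence $\det M(E,E)\ne0$ before the specialisation as well, and $\operatorname{rank}M(R,R)\ge2\nu(R)$. By Theorem A, $2\nu(R)\ge\tau(G)$. ∎

### 4.3. The critical case

**Lemma 9.** *Suppose that $G$ is connected, that $S$ and $T$ are non-empty, and that $r(G-v)=r(G)$ for every vertex $v$. Then $\operatorname{rank}M(R,R)\le r(G)$.*

*Proof.* Write $r=r(G)$. For $X,Y\subseteq V(G)$, define the $F$-vector space
$$\mathcal K(X,Y)=\bigl\{\alpha:\ L\alpha\in\operatorname{span}\{p_u:u\in X\},\ \text{ and }\alpha_w\in Fp\text{ for all }w\in Y\bigr\}.$$
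If $L\alpha=\sum_{u\in X}c_up_u$, then (4) gives $\omega(\alpha_w,p)=\sum_{u\in X}c_um_{uw}$. So $\mathcal K(X,Y)$ is isomorphic to the left kernel of $M(X,Y)$, and
$$\dim\mathcal K(X,Y)=|X|-\operatorname{rank}M(X,Y). \tag{7}$$
Put $\mathcal A=\mathcal K(S,T)$ and $\mathcal B=\mathcal K(T,S)$. Since $M(T,S)=-M(S,T)^{\mathsf T}$, the hypotheses are symmetric in $S$ and $T$.

**Step 1.** *For every vertex $v$, some $\alpha\in\mathcal A$ has $\alpha_v\ne0$, and some $\beta\in\mathcal B$ has $\beta_v\ne0$.*

By symmetry it suffices to treat $\mathcal A$. Let $V_0$ be the set of vertices at which every member of $\mathcal A$ vanishes, and suppose $v\in V_0$. Let $\mathcal A^-$ be the space $\mathcal K(S\setminus\{v\},T\setminus\{v\})$ for the graph $G-v$, also taken over $F$.

All members of $\mathcal A$ vanish at $v$, so restriction to $G-v$ is an injective linear map $\mathcal A\to\mathcal A^-$. By (7) and the hypothesis,
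$$\dim\mathcal A=|S|-r,\qquad \dim\mathcal A^-=|S\setminus\{v\}|-r.$$
It follows that $v\notin S$ and that the restriction map is onto.

Thus every $\alpha\in\mathcal A^-$, extended by zero at $v$, belongs to $\mathcal A$. Since $v\notin S$, it satisfies $(L\alpha)_v=0$, that is,
$$\sum_{a\colon v\to u}x_a\rho_a\alpha_u=0. \tag{8}$$

Let $F^-$ be the subfield of $F$ generated over $K$ by the variables of $G-v$. The space $\mathcal A^-$ is defined by linear equations over $F^-$, so it has a basis of vectors with entries in $F^-$. The variables $x_a$ in (8) are distinct indeterminates over $F^-$, and the matrices $\rho_a$ are invertible. So (8) forces each basis vector to vanish at every neighbour of $v$.

We have shown that $V_0$ is disjoint from $S$ and is closed under taking neighbours. As $G$ is connected and $S\ne\emptyset$, we conclude that $V_0=\emptyset$.

**Step 2.** *Every $\alpha\in\mathcal A$ satisfies $\alpha_w\in Fp$ for all $w\in R$.*

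Let $\partial_v$ be the formal derivative with respect to $y_v$, applied entrywise. Let $\alpha\in\mathcal A$, with $L\alpha=\sum_{s\in S}c_sp_s$. Differentiating this equation gives
$$L(\partial_v\alpha)=\sum_{s\in S}(\partial_vc_s)\,p_s-\alpha^{(v)}, \tag{9}$$
where $\alpha^{(v)}$ equals $\alpha_v$ at $v$ and zero elsewhere. Also, since $p$ is constant,
$$\alpha_w\in Fp\ \Longrightarrow\ (\partial_v\alpha)_w\in Fp. \tag{10}$$

Let $\beta\in\mathcal B$. The vector $L\beta$ is a combination of the $p_t$ with $t\in T$, so (10) gives $\langle\partial_v\alpha,L\beta\rangle=0$. Moreover, $\langle p_s,\beta\rangle=0$ for all $s\in S$. By (4) and (9),
$$0=\langle\partial_v\alpha,L\beta\rangle=\langle L(\partial_v\alpha),\beta\rangle=-\omega(\alpha_v,\beta_v).$$

Now let $v\in S$. By Step 1 we can choose $\beta$ so that $\beta_v$ is a non-zero multiple of $p$. Then $\omega(\alpha_v,p)=0$, so $\alpha_v\in Fp$. For vertices of $T$, the claim is part of the definition of $\mathcal A$.

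**Step 3.** *Counting dimensions.*

By Step 2, $\mathcal A\subseteq\mathcal K(R,R)$. For each $t\in T\setminus S$, use Step 1 and rescale to obtain $\alpha^t\in\mathcal A$ with $(\alpha^t)_t=p$. Put $\gamma^t=\partial_t\alpha^t$.

By Step 2 and (10), $(\gamma^t)_w\in Fp$ for all $w\in R$. By (9),
$$L\gamma^t\in -p_t+\operatorname{span}\{p_s:s\in S\}.$$
So the vectors $\gamma^t$ belong to $\mathcal K(R,R)$ and are linearly independent modulo $\mathcal A$. Using (7), we get
$$|R|-\operatorname{rank}M(R,R)\ \ge\ (|S|-r)+|T\setminus S|\ =\ |R|-r .$$
This proves the lemma. ∎

**Proof of Theorem 2.** By Lemma 7, it suffices to show that $\tau(G)\le r(G)$. We use induction on $|V(G)|$.

If $S$ or $T$ is empty, then $\tau(G)=0$. If $G$ is disconnected, then $\tau$ and $r$ are both additive over its components, and induction applies. So assume that $G$ is connected and that $S$ and $T$ are non-empty.

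If $r(G-v)<r(G)$ for some vertex $v$, then by induction
$$\tau(G)\le\tau(G-v)+1\le r(G-v)+1\le r(G).$$
Otherwise, by (6), the hypotheses of Lemma 9 hold. Lemmas 8 and 9 then give $\tau(G)\le\operatorname{rank}M(R,R)\le r(G)$. ∎

## 5. The lower bound

**Proof of Proposition 3.** Fix $g\in\Gamma$ with $g\ne1$. Take a cycle $c_1c_2c_3c_4$ whose edges are labelled with the identity. Add a leaf $s$ at $c_1$ and a leaf $t$ at $c_2$, with $\lambda(s,c_1)=g$ and $\lambda(c_2,t)=g^{-1}$. Put
$$S=\{s,c_4\},\qquad T=\{t,c_3\}.$$

All $s$–$t$ paths and all $c_4$–$c_3$ paths are null. So the non-null $S$–$T$ paths are exactly
$$s\,c_1c_2c_3,\qquad s\,c_1c_4c_3,\qquad c_4c_1c_2\,t,\qquad c_4c_3c_2\,t .$$
No vertex lies on all four, so $\tau\ge2$. Each path uses three vertices of the cycle. Three paths would use these four vertices nine times in total, which is impossible with congestion 2. Hence $\nu_2\le2$.

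The disjoint union of $\lfloor(k-1)/2\rfloor$ copies has $\nu_2<k$ and $\tau\ge2\lfloor(k-1)/2\rfloor$.

For odd paths, forget the labels and subdivide each edge of the cycle once. The odd $S$–$T$ paths are then the subdivisions of the four paths above, and the same argument applies. ∎

## 6. What remains open

For groups that are not projective, the best constant $c$ in $\tau\le c\,\nu_2$ lies between $1$ and $2$, and we do not determine it. For non-trivial projective groups and even $k\geq4$, we do not decide between the bounds $k-2$ and $k-1$. The conjecture of [3] on directed graphs is not addressed here.
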